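# Stationary hexagon fronts at the Maxwell point of the Rosensweig instability

Claude

*Autonomous unpublished manuscript*

## Abstract

Computations for a magnetic fluid in a vertical field show planar fronts between hexagons and the flat surface that snake about a Maxwell point. We prove that such fronts exist for the Young–Laplace equation coupled to the Maxwell equations, in every direction of the hexagonal lattice, when the relative permeability is close to one. The Maxwell curve is shown to reach unit permeability. The fronts form a closed analytic curve that obeys an equal-area rule, so that one of them stands exactly at the Maxwell point, and the curve spans an interval of fields that is at most exponentially narrow. A branch of localized hexagon bands of unbounded width converges to this curve. Unless the interval is a single point, the branch snakes through infinitely many folds. We do not exclude a single point, but we prove that an arbitrarily weak stratification of the upper fluid opens it into an interval.

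## 1. Introduction

Localized cellular patterns are commonly explained by the pinning of a front to the cells behind it (Pomeau 1986; Woods & Champneys 1999; Coullet, Riera & Tresser 2000). Beck et al. (2009) showed how homoclinic snaking follows once a closed curve of fronts is assumed. For hexagons, these fronts are known from numerical continuation (Lloyd et al. 2008) and formal asymptotics (Malomed, Nepomnyashchy & Tribelsky 1990; Kozyreff & Chapman 2013). Rigorous work on Swift–Hohenberg-type equations has produced hexagon fronts of non-zero speed (Doelman et al. 2003; Hilder & Jansen 2026). Computer-assisted proofs have produced hexagon–roll connections in amplitude equations (van den Berg et al. 2015), individual patches (Cadiot, Lessard & Nave 2024) and a branch of patches with two folds (Xie, Wu & Xie 2026). We know of no existence proof for a stationary front between hexagons and a uniform state, even in a model equation.

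The Rosensweig instability (Cowley & Rosensweig 1967) provides a physical setting for this question. Lloyd, Gollwitzer, Rehberg & Richter (2015), hereafter LGRR, observed hexagon patches on a ferrofluid. They computed a Maxwell curve, conjectured that it continues to relative permeability $\mu_r=1$, and found numerically that the $\langle10\rangle$- and $\langle11\rangle$-fronts snake about it at $\mu_r=2$. Existence theory for this problem covers periodic patterns (Twombly & Thomas 1983; Groves & Horn 2018) and one-dimensional localized ridges (Groves, Lloyd & Stylianou 2017). Radial spots were studied by Hill, Lloyd & Turner (2021).

In this paper we construct the Maxwell curve, the *closed curve of fronts* and an *unbounded branch of localized bands* for the equations of LGRR with $\mu_r$ near one. All Bravais–Miller indices are covered. Two observations make this possible. The three amplitude equations for hexagons are not cooperative, but they become so along a minimizing front, which is therefore non-degenerate in every direction. Moreover, the solutions depend analytically on the position of the front, and this controls the snaking region beyond all orders.

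We state the model in §2 and collect its small-amplitude properties in §3. The main theorem is stated and proved in §4, and §5 compares it with the computations of LGRR. Open questions are discussed in §6. The appendix contains the supporting calculations.

## 2. Governing equations

A fluid with a linear magnetisation law fills $-D<z<\zeta(\mathbf x)$, where $\mathbf x=(x,y)$, and a non-magnetic fluid fills $\zeta<z<D$. We use the units of LGRR, whose scaled field strength is $1+\epsilon$, and put
$$
\gamma=(1+\epsilon)^2,\qquad \delta=\frac{\mu_r-1}{\mu_r+1},\qquad m_\pm=\frac{2}{1\pm\delta}.
$$
The signs $+$ and $-$ refer to the upper and lower fluid. Let $\psi$ be the perturbation of the magnetic potential, divided by the magnetisation of the flat layer. It is harmonic in each fluid and satisfies
$$
\psi_z=0\ \text{ at } z=\pm D,\qquad [\psi]_-^+=\zeta,\quad [f]_-^+=0\ \text{ at } z=\zeta,\qquad f=m(\psi_z-\nabla\zeta\cdot\nabla\psi). \tag{2.1}
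$$
Here $\nabla$ is the horizontal gradient. We consider states that are periodic in $y$ and carry no net magnetic flux in the $x$-direction. The Young–Laplace equation reads
$$
F(\zeta):=\zeta-\nabla\cdot\frac{\nabla\zeta}{\sqrt{1+|\nabla\zeta|^2}}-\gamma\mathcal M(\zeta)=0,\qquad
\mathcal M=-2f+2f[\psi_z]_-^+-\big[m(|\nabla\psi|^2+\psi_z^2)\big]_-^+ . \tag{2.2}
$$
By Hadamard's formula, $\mathcal M$ is the variational derivative of
$$
M=\iint m(|\nabla\psi|^2+\psi_z^2)\,\mathrm dz\,\mathrm d\mathbf x=-\int f\zeta\,\mathrm d\mathbf x .
$$
Hence $F$ is the derivative of the energy with density
$$
\tfrac12\zeta^2+\sqrt{1+|\nabla\zeta|^2}-1+\gamma f\zeta. \tag{2.3}
$$

The linearization of $F$ at $\zeta=0$ has the symbol $p=1+k^2-2\gamma G(k)$, with $G(k)=k\tanh kD$. The partial fraction expansion of $\tanh$ shows that $p$ is a strictly convex function of $s=k^2$. At the threshold $\gamma=\gamma_c$ it therefore has a single zero $s=k_c^2$, with $p_{ss}>0$. We write $\tau=G(k_c)$ and assume throughout that $D\ge5$. LGRR use $D=10$.

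## 3. Properties of the small-amplitude problem

### 3.1. Coefficients

With $\Theta(r)=r^3\coth rD$, define
$$
\begin{aligned}
q&=\tfrac32\gamma_c(\tau^2-\tfrac12k_c^2),\qquad
g_0=\tfrac18\gamma_c\Theta(2k_c)-\tfrac3{16}k_c^4-\tfrac12\gamma_ck_c^2\tau,\\
g(\theta)&=\tfrac14\gamma_c\big[\Theta(2k_c\cos\tfrac\theta2)+\Theta(2k_c\sin\tfrac\theta2)\big]-\tfrac18k_c^4(1+2\cos^2\theta)-\gamma_ck_c^2\tau .
\end{aligned} \tag{3.1}
$$
These are the cubic and quartic coefficients of the energy (appendix A.2). Expansions of this kind go back to Gailitis (1977) and Friedrichs & Engel (2001). Put $g_1=g(\pi/3)$, $g_h=g_0+2g_1$ and
$$
\alpha=\frac{2q}{3g_h},\qquad \eta_*=\frac{2q^2}{9g_h},\qquad c_0=\frac{2g_0}{g_h},\qquad c_1=\frac{2g_1}{g_h},\qquad b=\frac{p_{ss}}{4\eta_*}.
$$
We show in appendix A.2 that
$$
q>0,\qquad g(\theta)>0,\qquad 0<c_1<\tfrac34,\qquad c_0+2c_1=2. \tag{3.2}
$$

### 3.2. Scaling

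Let $\mathbf k_1,\mathbf k_2,\mathbf k_3$ have length $k_c$ and sum zero. Their indices are read modulo 3. Fixing a *lattice direction* means orienting these vectors so that the $y$-axis contains a period of the hexagonal pattern. Let $(0,L)$ be the shortest such period, and let $\mathbf l$ be a period whose $x$-component $l$ is positive and minimal. Constants below may depend on $D$ and on the direction, but not on $\delta$.

We work on the cylinder $\mathbb R\times(\mathbb R/L\mathbb Z)$. A weight $\omega(x)>0$ has rate $\nu$ if $\log\omega$ is $\nu$-Lipschitz. We set
$$
\|v\|_{j,\omega}=\sup_{x_0}\ \omega(x_0)\,\|v\|_{C^{j,1/2}(|x-x_0|\le1)},
$$
and omit $\omega$ if $\omega=1$. The wavelength behind a front is unknown, so we replace $\nabla$ by $T\nabla$, where $T$ is a constant matrix close to the identity. This is a linear change of the horizontal coordinates.

**Lemma 1.** *There are $r_0,\nu_0>0$ such that $\mathcal M$ and $f$ are bounded analytic functions of $(\zeta,\delta,T)$, with values in $C^{0,1/2}$, on the complex set $\|\zeta\|_1+|\delta|+|T-\mathrm{Id}|<r_0$. For all weights of rate $\nu_0$,*
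$$
\|\mathcal M'(\zeta)v\|_{0,\omega}+\|f'(\zeta)v\|_{0,\omega}\le C\|v\|_{1,\omega}.
$$

The proof is in appendix A.1. By Cauchy's estimate, higher derivatives obey the same bound with the weight placed on any one argument.

Now substitute
$$
\zeta(\mathbf x)=\delta\alpha\,u(T^{\mathsf T}\mathbf x),\qquad \gamma=\gamma_c-\delta^2\eta\,\eta_*/\tau ,
$$
and write $\mathbf x$ again for the argument of $u$. Reflection in $z$ gives $\mathcal M(-\zeta;-\delta)=-\mathcal M(\zeta;\delta)$, so the quadratic part of $F$ is $O(\delta)$. Equation (2.2) becomes
$$
\mathcal Pu+\delta^2N(u)=0, \tag{3.3}
$$
where $\mathcal P$ has the symbol $p(|T\mathbf k|)/2\eta_*$. For $T=\mathrm{Id}+O(\delta)$ we have $N=N_0+O(\delta)$ on bounded sets, where $N_0$ is the sum of a quadratic and a cubic operator. The same holds for $N'$ in the weighted norms.

The critical wavevectors on the cylinder form the finite set
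$$
\mathcal C=\{\mathbf k:\ |\mathbf k|=k_c,\ k_y\in(2\pi/L)\mathbb Z\}.
$$
For $A\in\mathbb C^{\mathcal C}$ write $[A]=\frac12\sum A_{\mathbf k}e^{\mathrm i\mathbf k\cdot\mathbf x}$, and let $[n(A)]$ be the part of $N_0([A])$ with wavevectors in $\mathcal C$. Call $A$ *hexagonal* if only $A_j=A_{\mathbf k_j}$ and $\bar A_j=A_{-\mathbf k_j}$ are non-zero. Appendix A.2 shows that $n(A)$ is then hexagonal, with
$$
n_j=-3\bar A_{j+1}\bar A_{j+2}+\big(c_0|A_j|^2+c_1|A_{j+1}|^2+c_1|A_{j+2}|^2\big)A_j. \tag{3.4}
$$
At such an $A$, the derivative $n'(A)$ decouples every other mode $\mathbf k$. It multiplies that mode by $(2/g_h)\sum_jg(\theta_j)|A_j|^2\ge0$, where $\theta_j$ is the angle between $\mathbf k$ and $\mathbf k_j$.

For real hexagonal $A$ we have $A_j+n_j=\partial W/\partial A_j$, where
$$
W=\sum_j\big(\tfrac12A_j^2+\tfrac14c_0A_j^4+\tfrac12c_1A_j^2A_{j+1}^2\big)-3A_1A_2A_3 .
$$
The points $0$ and $\mathbf 1=(1,1,1)$ are critical and $W$ vanishes at both. The Hessian is the identity at $0$. At $\mathbf 1$ its eigenvalues are $1$ and $6+2c_0-2c_1>0$ (twice).

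### 3.3. Modulated waves

For fronts we shall take
$$
T\mathbf k=\rho\,\mathbf k+\delta(\boldsymbol\beta\cdot\mathbf k)\,\mathbf e_x, \tag{3.5}
$$
where $\rho=1+O(\delta^2)$ is fixed in §4.1. The physical period along the front is then $L/\rho$. The free parameters $\lambda=(\boldsymbol\beta,\eta)$ range over a small complex neighbourhood of $\lambda_0=(0,1)$. With $X=\delta x$ and $d_{\mathbf k}=4bk_x^2$, define
$$
\mathcal D_{\mathbf k}=d_{\mathbf k}(-\mathrm i\partial_X+\boldsymbol\beta\cdot\mathbf k)^2\quad(k_x\ne0),\qquad
\mathcal D_{\mathbf k}=b\delta^2\partial_X^4\quad(k_x=0).
$$
We call the modes with $k_x=0$ *tangent*. There is at most one such pair, and it is hexagonal for the $\langle11\rangle$-front.

We write $v\simeq V$ in the weight $\omega$ if $V(X)\in\mathbb C^{\mathcal C}$ satisfies $\omega|V|\le C$, $\omega|\partial_xV|\le C\delta^{1/2}$ and
$$
\|v-[V(\delta x_0)]\|_{C^{2,1/2}(|x-x_0|\le1)}\le C\delta^{1/2}/\omega(x_0)\quad\text{for all }x_0 .
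$$

**Lemma 2.** *Let $\kappa>0$ and $\delta$ be small, and let $\omega$ have rate $2\kappa\delta$. Then $\mathcal G=\delta^2\mathcal P^{-1}$ exists, is analytic in $\lambda$, and satisfies $\|\mathcal Gv\|_{2,\omega}\le C\|v\|_{0,\omega}$. Moreover:*

*(a) If $\|v\|_{0,\omega}\le C$, then $\mathcal Gv\simeq V$ in the weight $\omega$ for some $V$. The non-tangent components of $V$ satisfy $\omega|\partial_XV_{\mathbf k}|\le C$.*

*(b) If $u\simeq A$ in the weight 1, then $\mathcal GN(u)\simeq(\mathcal D+\eta)^{-1}n(A)$. If also $v\simeq V$ in the weight $\omega$, then $\mathcal GN'(u)v\simeq(\mathcal D+\eta)^{-1}n'(A)V$ in the weight $\omega$.*

The proof is in appendix A.3.

## 4. Analytical results

**Theorem.** *Let $D\ge5$ and fix a lattice direction. There are $\delta_0,S_0,c,C>0$ such that the following holds for $0<\delta<\delta_0$.*

*(i) (Maxwell curve.) At a field*
$$
\gamma_M=\gamma_c-\eta_*\delta^2/\tau+O(\delta^3)
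$$
*there are regular up-hexagons of wavenumber $k_M=k_c+O(\delta^2)$ that are free of stress and have the same energy as the flat state. They do not depend on the chosen direction.*

*(ii) (Fronts.) Equations (2.1)–(2.2) have an analytic family of solutions $(u_S^{\rm f},\gamma^{\rm f}(S))$, $S\in\mathbb R$, that converge exponentially to the flat state as $x\to+\infty$ and to hexagons as $x\to-\infty$. They satisfy*
$$
u^{\rm f}_S=\sum_{j=1}^3a_j(\delta x-S)\cos(\mathbf k_j\cdot\mathbf x)+O(\delta^{1/4})\quad\text{in }C^{2,1/2}, \tag{4.1}
$$
*where each $a_j$ decreases strictly from 1 to 0. The family is closed: increasing $S$ by $\delta l$ translates the front by $\mathbf l$.*

*(iii) (Snaking region.) We have $|\gamma^{\rm f}(S)-\gamma_M|\le Ce^{-c/\delta}$, and there is a positive periodic function $\varpi$ with*
$$
\int_0^{\delta l}\big(\gamma^{\rm f}(S)-\gamma_M\big)\,\varpi(S)\,\mathrm dS=0 .
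$$
*In particular, a front exists at $\gamma_M$. It connects the flat state to the regular hexagons of (i).*

*(iv) (Bands.) There is an analytic branch $(u^{\rm b}_S,\gamma^{\rm b}(S))$, $S>S_0$, of solutions that decay exponentially as $|x|\to\infty$ and contain a band of hexagons of width $2S/\delta$. As $S\to\infty$, $\gamma^{\rm b}-\gamma^{\rm f}\to0$ with all derivatives. If $\gamma^{\rm f}$ is not constant, then its range contains $\gamma_M$ in its interior, the branch has infinitely many folds, and infinitely many bands coexist at every interior point of that range.*

*(v) (Opening.) For each $\delta$ there is an integer $n\ge2$ with the following property. If the hydrostatic term $\zeta$ in (2.2) is replaced by $\zeta+\vartheta\zeta^n$, then for all sufficiently small $\vartheta\ne0$ statements (i)–(iv) hold and $\gamma^{\rm f}$ is not constant.*

The perturbation in (v) describes an upper fluid whose density varies slightly with height. We first treat the Maxwell curve and the front profile. We then construct the bands and obtain the fronts as their limits.

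### 4.1. Hexagon Maxwell curve

Let $T=\mathrm{Id}+\delta B$, with $B$ an arbitrary small matrix. Consider (3.3) for functions with the hexagonal periods that are *even*, meaning $u(-\mathbf x)=u(\mathbf x)$. For these functions the horizontal field is odd, so $\psi$ is periodic and the direction plays no role.

Lyapunov–Schmidt reduction gives $u=\sum A_j\cos(\mathbf k_j\cdot\mathbf x)+O(\delta^2)$, where
$$
\big(\eta+4b(\mathbf k_j\cdot B\mathbf k_j)^2\big)A_j+n_j(A)=O(\delta).
$$
Since $W''(\mathbf 1)$ is invertible, there is a locally unique analytic family of hexagons $h$ with $A$ near $\mathbf 1$. Their mean energy density is
$$
\varphi=\delta^4\eta_*\alpha^2\big(\varphi_0+O(\delta)\big),\qquad
\varphi_0=\tfrac32(\eta-1)+2b\sum_j(\mathbf k_j\cdot B\mathbf k_j)^2+O\big(|\eta-1|^2+|B|^4\big), \tag{4.2}
$$
uniformly for complex $(B,\eta)$ near $(0,1)$.

Take $B=\sigma\,\mathrm{Id}$. By the implicit function theorem, the equations $\varphi=\partial_\sigma\varphi=0$ have a solution $\sigma=O(\delta)$, $\eta=\eta_M=1+O(\delta)$. We fix $\rho=1+\delta\sigma$ and put $k_M=\rho k_c$.

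By uniqueness, these hexagons have $\mathbb D_6$ symmetry. The function $\varphi$ depends only on $T^{\mathsf T}T$ and is invariant under conjugation of $T$ by $\mathbb D_6$. Its derivative at $T=\rho\,\mathrm{Id}$ is therefore a multiple of the trace, and so it vanishes. Thus $\varphi=0$ and $\partial_T\varphi=0$, which proves (i). The second condition expresses the Hamiltonian selection principle of LGRR for all directions at once.

From now on $T$ is given by (3.5). We write $h_\lambda$ for the hexagons, $A^h(\lambda)$ for their amplitudes in the limit $\delta\to0$, and $\lambda_M=(0,\eta_M)$. Note that $\partial_{\boldsymbol\beta}A^h(\lambda_0)=0$.

### 4.2. Front profile

Write $d_j=d_{\mathbf k_j}$. At most one of these three numbers is zero.

**Lemma 3.** *The system $d_ja_j''=W_j(a)$ has a smooth solution with $a(-\infty)=\mathbf 1$, $a(+\infty)=0$ and $a_j'<0$. It converges exponentially with all derivatives, and $W_{j,j+1}(a)<0$ along it.*

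*Proof.* The mixed derivative $W_{12}=-3A_3+2c_1A_1A_2$ changes sign in $[0,1]^3$. We therefore minimize with the modified potential
$$
\widetilde W=W-\tfrac12c_1\sum_j(A_{j+1}A_{j+2}-2A_j)_+^2
$$
and show afterwards that the modification is inactive.

*The modified potential.* The three regions $A_{j+1}A_{j+2}>2A_j$ are disjoint in $[0,1]^3$, because $A_j$ is the strictly smallest component in the $j$th one. Outside them,
$$
W_{j+1,j+2}\le-(3-4c_1)A_j\le0. \tag{4.3}
$$
In the region $A_1A_2>2A_3$ we have
$$
\widetilde W_{12}=-(3-2c_1)A_3\le0,\qquad \widetilde W_{13}=2c_1A_1A_3-(3-2c_1)A_2\le0,
$$
and likewise $\widetilde W_{23}\le0$. So $\widetilde W$ is $C^{1,1}$ with non-positive mixed derivatives.

The inequality of the arithmetic and geometric means gives $W\ge\frac32t^2(1-t)^2$, where $t^3=A_1A_2A_3$, with equality only on the diagonal. In the region $Q:=A_1A_2>2A_3$ it gives
$$
\widetilde W\ge Q+\tfrac12c_0Q^2-(3-2c_1)QA_3-2c_1A_3^2\ge\tfrac12(1-c_1)Q^2>0 .
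$$
Hence $\widetilde W\ge0$, and its only zeros are $0$ and $\mathbf 1$.

*Minimization.* We minimize $\int\big(\frac12\sum d_jA_j'^2+\widetilde W(A)\big)\,\mathrm dX$ over $[0,1]^3$-valued profiles that equal $\mathbf 1$ near $-\infty$ and $0$ near $+\infty$. On an interval, decreasing rearrangement does not increase a Dirichlet integral. Applied to all components, it does not increase the integral of a function with non-positive mixed derivatives (Lorentz 1953). See Alberti (2000) for this use of rearrangement in front problems.

We may thus take a monotone minimizing sequence, with $A_j(0)=\frac12$ for one $j$ with $d_j>0$. By Helly's theorem and lower semicontinuity, it has a monotone limit $a$ that connects $\mathbf 1$ to $0$ and minimizes under compactly supported changes. The signs of the mixed derivatives give $\widetilde W_j\ge0$ where $A_j=1$ and $\widetilde W_j\le0$ where $A_j=0$. The constraints therefore exert no force, and $d_ja_j''=\widetilde W_j(a)$ almost everywhere.

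*The modification is inactive.* Put $Q=a_{j+1}a_{j+2}$, which is non-increasing. Since $1+c_0+2c_1=3$,
$$
d_ja_j''\le\phi(a_j,Q),\qquad \phi(t,Q)=3(t-Q)+2c_1(Q-2t)_+ ,
$$
and $\phi$ decreases in $Q$. If $d_j=0$, then $a_j\ge Q/2$, because $\phi(t,Q)<0$ for $t<Q/2$.

Let $d_j>0$, and suppose that $t_0:=a_j(X_0)<Q_0/2$, where $Q_0=Q(X_0)$. For $X>X_0$ we have $d_ja_j''\le3a_j$. Multiplying by $a_j'\le0$ and integrating gives $d_ja_j'(X_0)^2\le3t_0^2$. For $X<X_0$ we have $d_ja_j''\le\phi(a_j,Q_0)$. Integrating in the same way from the point, possibly $-\infty$, where $a_j=Q_0$ gives
$$
d_ja_j'(X_0)^2\ge3(Q_0-t_0)^2-c_1(Q_0-2t_0)^2 .
$$
Together these imply $3Q_0\le c_1(Q_0-2t_0)$, which is false.

Thus $2a_j\ge a_{j+1}a_{j+2}$ for all $j$, and $a$ solves the unmodified system. Since $W_{jj}>0$, a component with $d_j=0$ is a smooth function of the other two, so $a$ is smooth. The strong maximum principle gives $a_j>0$ if $d_j>0$, and the algebraic equation gives it if $d_j=0$. Hence (4.3) is strict. The same argument, applied to the differentiated system, gives $a_j'<0$. The convergence is exponential because $W''$ is positive definite at both ends. ∎

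The linearization $\mathcal D+1+n'(a)$ at $\boldsymbol\beta=0$, $\delta=0$ acts on the real and imaginary parts of the hexagonal modes through symmetric operators $\mathcal L_R$ and $\mathcal L_I$. Substituting the equations for $a'$ and $a$ gives, for compactly supported $\theta$,
$$
\begin{aligned}
\langle\mathcal L_RV,V\rangle&=\int\sum_j\Big(d_ja_j'^2\theta_j'^2+|W_{j,j+1}|\,a_j'a_{j+1}'(\theta_j-\theta_{j+1})^2\Big),&&V_j=a_j'\theta_j,\\
\langle\mathcal L_IV,V\rangle&=\int\Big(\sum_jd_ja_j^2\theta_j'^2+3a_1a_2a_3(\theta_1+\theta_2+\theta_3)^2\Big),&&V_j=a_j\theta_j .
\end{aligned} \tag{4.4}
$$
Applying (4.4) to cut-offs of a solution, we obtain two facts. An exponentially decaying solution of $\mathcal L_RV=0$ is a multiple of $a'$. An exponentially decaying solution of $\mathcal L_IV=0$ is zero. We also note that $(a_j\theta_j)_j$ is a bounded solution of $\mathcal L_IV=0$ for all constants $\theta_j$ with sum zero.

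Let $\chi(X)=1/(1+e^X)$. We fix the translate of $a$ by requiring $\int e^{-X^2}\sum_j(a_j-\chi)\,\mathrm dX=0$.

### 4.3. Hexagon bands

We use a far-field/core decomposition, as in Lloyd & Scheel (2017):
$$
u=\chi_Sh_\lambda+w,\qquad \chi_S=\chi(X-S)-\chi(X+S),\qquad \omega=e^{\kappa\,||X|-S|}.
$$
Here $w$ is even and is measured in $\|\cdot\|_{2,\omega}$. We take $2\kappa$ smaller than 1, the decay rates of $a$, and the moduli of the non-zero spatial exponents of the linearized amplitude equations at $0$ and $\mathbf 1$.

With $\langle\cdot\rangle$ denoting the mean over $y$, define
$$
I_0(w)=\int e^{-(X-S)^2}\sum_j\langle w\cos\mathbf k_j\cdot\mathbf x\rangle\,\mathrm dX,\qquad
I_j(w)=e^{\kappa S}\!\int Xe^{-X^2}\langle w\sin\mathbf k_j\cdot\mathbf x\rangle\,\mathrm dX\quad(j=1,2).
$$
The first functional fixes the position of the front. The other two ensure that the strain inside the band is carried by $\boldsymbol\beta$ and not by $w$. We solve
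$$
\Phi(w,\lambda;S):=\big(u+\mathcal GN(u),\,I_0(w),\,I_1(w),\,I_2(w)\big)=0 .
$$

*Uniform bounds.* We have $\omega=\max(\omega_+,\omega_-)$, where $\omega_\pm=e^{\pm\kappa(|X|-S)}$. If $\|w\|_{2,\omega}$ is bounded, then so are $\|u\|_{2,\omega_+}$ and $\|u-h_\lambda\|_{2,\omega_-}$. The map $u\mapsto u+\mathcal GN(u)$ vanishes at $0$ and at $h_\lambda$. By Lemmas 1 and 2 it is Lipschitz in both weights. Hence $\Phi$ is analytic and bounded in the weight $\omega$, uniformly in $\delta$ and $S$. This remains true when $S$ moves in a complex disc of fixed radius while the weight is kept fixed. It also holds with $\omega^2$ in place of $\omega$.

*Approximate solution.* Put
$$
a^S=a(X-S)+a(-X-S)-\mathbf 1,\qquad w_S=\sum_j(a_j^S-\chi_S)\cos(\mathbf k_j\cdot\mathbf x).
$$
Then $\|w_S\|_{2,\omega^2}\le C$. For $w=w_S$, Lemma 2(b) gives, in the weight 1 and uniformly for complex $\lambda$,
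$$
u+\mathcal GN(u)\simeq A^\lambda+(\mathcal D+\eta)^{-1}n(A^\lambda),\qquad A^\lambda=a^S+\chi_S\big(A^h(\lambda)-\mathbf 1\big). \tag{4.5}
$$
At $\lambda_0$ the right-hand side is $O(\delta^2+e^{-cS})$ by Lemma 3. We interpolate between this unweighted estimate and the bound in the weight $\omega^2$. The functionals $I_0,I_1,I_2$ are $O(\delta+e^{-cS})$ at $w_S$. Altogether,
$$
\|\Phi(w_S,\lambda_0;S)\|\le C(\delta^{1/4}+e^{-cS}). \tag{4.6}
$$

**Lemma 4.** *For small $\delta$ and large real $S$, the derivative $\Phi'$ with respect to $(w,\lambda)$ at $(w_S,\lambda_0)$ has a uniformly bounded inverse.*

*Proof.* Let $u$ denote the approximate solution. We first show that $\|v\|_{2,\omega}+|\dot\lambda|\le C\|\Phi'(v,\dot\lambda)\|$. If this fails, there is a sequence with $\delta\to0$, $S\to\infty$ and real $(v,\dot\lambda)$ of norm one, such that $\Phi'(v,\dot\lambda)\to0$. We suppress the index of the sequence and pass to subsequences freely.

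*Step 1: the parameters.* By Cauchy's formula, (4.5) may be differentiated in $\lambda$. Together with Lemma 2(a), this shows that $v$ is $o(1)$-close to a modulated wave. Let $V$ be its amplitude and put $Z=V+\chi_S\,\partial_\lambda A^h\dot\lambda$. Lemma 2(b) gives
$$
Z+(\mathcal D+1)^{-1}\big(n'(a^S)Z+\partial_\lambda(\mathcal D+\eta)\dot\lambda\,a^S\big)=o(1).
$$
We shift $X$ by $S$ and take a weak-$*$ limit. The limit $Z$ is bounded, $|V|\le Ce^{-\kappa|X|}$, and
$$
\mathcal L_R\operatorname{Re}Z=-\dot\eta\,a,\qquad (\mathcal L_I\operatorname{Im}Z)_j=2d_j(\dot{\boldsymbol\beta}\cdot\mathbf k_j)\,a_j' .
$$
Pairing the first equation with $a'$ gives $\frac32\dot\eta=0$. Since $\partial_{\boldsymbol\beta}A^h=0$, it follows that $Z=V$, which decays.

Next we pair the second equation with $\big((\dot{\boldsymbol\beta}\cdot\mathbf k_j)a_j\big)_j$, which lies in the kernel of $\mathcal L_I$. This gives $\sum d_j(\dot{\boldsymbol\beta}\cdot\mathbf k_j)^2=0$. At least two of the $d_j$ are positive, so $\dot{\boldsymbol\beta}=0$.

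By (4.4), $\operatorname{Im}V=0$ and $\operatorname{Re}V$ is a multiple of $a'$. That multiple is zero, because $I_0(v)\to0$ and $a_j'<0$. Each non-hexagonal mode solves $-d_{\mathbf k}V''+(1+\text{non-negative})V=0$ and vanishes too. Thus $\dot\lambda\to0$, and $V$ tends weakly to zero near the front.

*Step 2: weak limits elsewhere.* We now have $v=-\mathcal GN'(u)v+o(1)$ in the weight $\omega$. Let $V$ be the amplitude given by Lemma 2(a). Choose $X_0=\delta x_0\ge0$ at which half the norm of $v$ is attained, and put $U=\omega(x_0)V(X_0+\cdot)$. Then $|U(0)|\ge c>0$, $|U|\le Ce^{\kappa|X|}$, and
$$
U+(\mathcal D+1)^{-1}n'\big(a^S(X_0+\cdot)\big)U=o(1)\quad\text{locally uniformly}. \tag{4.7}
$$
We claim that every weak limit of $U$ vanishes.

- If $X_0-S$ is bounded, this is Step 1.
- If $X_0-S\to+\infty$, the limit solves $-d_{\mathbf k}U''+U=0$ with $|U|\le Ce^{-\kappa X}$ on $\mathbb R$. It vanishes by the choice of $\kappa$.
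- If $X_0-S\to-\infty$, the limit solves the linearization at $\mathbf 1$. All its exponents are real. Those of the real parts and of the non-hexagonal modes are non-zero. The imaginary parts satisfy $d_j\theta_j''=3(\theta_1+\theta_2+\theta_3)$. By the choice of $\kappa$, the limit is therefore $U_j=\mathrm i\theta_j$, with affine $\theta_j$ of sum zero.

In the last case, if $X_0\to\infty$ the weight gives $|U|\le Ce^{\kappa X}$ on $\mathbb R$, so $U=0$. If $X_0$ is bounded, the evenness of $v$ makes $\theta_j$ odd about the centre of the band. Then $I_1(v),I_2(v)\to0$ forces $U=0$.

*Step 3: pointwise limits.* The non-tangent components of $U$ are equicontinuous by Lemma 2(a), so they tend to zero locally uniformly. A tangent component is equicontinuous in $Y=\delta^{-1/2}X$. By (4.7), the real and imaginary parts of its limit in this variable are bounded solutions of equations $bU_{YYYY}+c'U=0$. The constants $c'$ are positive by (3.2) and (3.4), so these limits vanish. Hence $U(0)\to0$, a contradiction.

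*Surjectivity.* It remains to show that $\Phi'$ has index zero. Let $G$ and $\Delta$ denote the operators with symbols $G(|T\mathbf k|)$ and $-|T\mathbf k|^2$. Then
$$
\mathcal G=2\eta_*\delta^2(1-\Delta)^{-1}+2\gamma(1-\Delta)^{-1}G\,\mathcal G .
$$
The first term is small, and the second gains three derivatives. Since $N'(0)=0$ and $\|u\|_{2,\omega^2}<\infty$, the operator $N'(u)$ maps into the space with the stronger weight $\omega^2$. So $\mathcal GN'(u)$ is the sum of a small and a compact operator. There are three parameters and three constraints, and the index is zero. ∎

Lemma 4, the uniform bounds and the contraction principle give a zero of $\Phi$ within distance $C(\delta^{1/4}+e^{-cS})$ of $(w_S,\lambda_0)$. It is unique in a ball of fixed radius, and it continues analytically to a complex disc of fixed radius about $S$. By uniqueness, these local families agree where they overlap and are real for real $S$.

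We obtain bands $u_S^{\rm b}$ and parameters $\lambda^{\rm b}(S)$ that are analytic on a half-strip
$$
\operatorname{Re}S>S_0,\qquad |\operatorname{Im}S|<r .
$$
The numbers $S_0$ and $r$, and the bounds on $(w,\lambda)$, are independent of $\delta$.

### 4.4. Hexagon planar fronts

For a single front we use $u=\chi(X-S)h_\lambda+w$ and the weight $e^{\kappa|X-S|}$. We impose no symmetry and keep only the constraint $I_0$. Steps 1–3 apply as before, except that the case of the band's centre does not arise. The resulting estimate shows that there is at most one solution in a ball of fixed radius about the approximate front.

Fix a real $S$ and consider $u^{\rm b}_{S+n\delta l}(\mathbf x+n\mathbf l)$ as $n\to\infty$. The translation leaves $h_\lambda$ and the form of $I_0$ unchanged. A subsequence converges in $C^2_{\rm loc}$, together with its parameters. Lemma 1 with decaying weights shows that the limit solves (2.2).

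The limit is a front within $O(\delta^{1/4})$ of the approximate one. By uniqueness, the whole sequence converges. Call the limit $(u^{\rm f}_S,\lambda^{\rm f}(S))$. By construction,
$$
u^{\rm f}_{S+\delta l}(\mathbf x+\mathbf l)=u^{\rm f}_S(\mathbf x),\qquad\lambda^{\rm f}(S+\delta l)=\lambda^{\rm f}(S).
$$
Vitali's theorem extends the convergence to $|\operatorname{Im}S|<r$, where the limit is analytic and bounded. This proves (ii) and the convergence statement in (iv).

### 4.5. Location and width of the snaking region

A function that is analytic and bounded by $C/\delta$ on $|\operatorname{Im}S|<r$, and has period $\delta l$, has Fourier coefficients bounded by $(C/\delta)e^{-2\pi|n|r/\delta l}$. On the real axis,
$$
\text{its oscillation and its derivative are }O(e^{-c/\delta}). \tag{4.8}
$$
This device is familiar from the splitting of separatrices (Fontich & Simó 1990). It applies to $\lambda^{\rm f}$, so it remains to locate $\lambda^{\rm f}$ relative to $\lambda_M$.

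Let $j(u;\lambda)$ be the density (2.3) divided by $\det T$, and put $J=\int\langle j\rangle\,\mathrm dx$. Then $LJ$ is the physical energy per period. The mean of $j(h_\lambda;\lambda)$ is $\hat\varphi=\varphi/\det T$. Since $h_\lambda$ is a critical point, $\nabla\hat\varphi$ is the mean of $\partial_\lambda j$ at fixed $h_\lambda$. Along the bands, define
$$
R(S)=J-\frac{2S}{\delta}\hat\varphi,\qquad \Lambda(S)=\partial_\lambda J-\frac{2S}{\delta}\nabla\hat\varphi ,
$$
where $\partial_\lambda$ is taken at fixed $u$. The bands are critical points of $J$, so
$$
R'=\Lambda\cdot\lambda'-\frac2\delta\hat\varphi. \tag{4.9}
$$

Both $R$ and $\Lambda$ are $O(1/\delta)$ on the half-strip. To see this, note that $\int\chi_S\,\mathrm dx=2S/\delta$, so that
$$
R=\int\big\langle j(u)-\chi_Sj(h_\lambda)\big\rangle\,\mathrm dx+\int\chi_S\big(\langle j(h_\lambda)\rangle-\hat\varphi\big)\,\mathrm dx .
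$$
The first integrand is $O(1/\omega)$, by comparison with $0$ and $h_\lambda$ as in §4.3. The second integral is bounded after an integration by parts, because its bracket is $l$-periodic with mean zero. The same formula holds for $\Lambda$, with $\partial_\lambda j$ in place of $j$.

By dominated convergence and Vitali's theorem, $R(S+n\delta l)$ and $\Lambda(S+n\delta l)$ converge to $\delta l$-periodic analytic functions $R^{\rm f}$ and $\Lambda^{\rm f}$. These satisfy (4.8), and (4.9) with $\lambda=\lambda^{\rm f}$.

Changing $\boldsymbol\beta$ at fixed $u$ stretches and shears the physical surface without altering its period in $y$. A band is smooth by elliptic regularity and decays exponentially, so this is an admissible variation. Hence $\partial_{\boldsymbol\beta}J=0$ along the bands. Since $\Lambda$ is bounded, letting $S\to\infty$ gives
$$
\partial_{\boldsymbol\beta}\hat\varphi\big(\lambda^{\rm f}(S)\big)=0 .
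$$
By (4.2), the $\boldsymbol\beta$-Hessian of $\varphi_0$ at $\lambda_0$ is the positive definite matrix $\sum d_j\,\mathbf k_j\otimes\mathbf k_j$. The last equation therefore determines $\boldsymbol\beta=\boldsymbol\beta(\eta)$, with bounded derivative. Section 4.1 gives $\boldsymbol\beta(\eta_M)=0$ and $\hat\varphi(\lambda_M)=0$. Along the fronts we thus have
$$
|\lambda^{\rm f}-\lambda_M|\le C|\eta^{\rm f}-\eta_M|,\qquad
\hat\varphi(\lambda^{\rm f})=\delta^4\eta_*\alpha^2\big(\tfrac32+o(1)\big)(\eta^{\rm f}-\eta_M).
$$

Now integrate (4.9) over one period, and integrate by parts:
$$
0=\int_0^{\delta l}\Big(\frac2\delta\hat\varphi(\lambda^{\rm f})+\frac{\mathrm d\Lambda^{\rm f}}{\mathrm dS}\cdot(\lambda^{\rm f}-\lambda_M)\Big)\mathrm dS
=\int_0^{\delta l}(\eta^{\rm f}-\eta_M)\,\varpi\,\mathrm dS .
$$
By (4.8),
$$
\varpi=3\eta_*\alpha^2\delta^3(1+o(1))+O(e^{-c/\delta})>0 .
$$
So $\eta^{\rm f}-\eta_M$ either changes sign or vanishes identically. At a zero we have $\boldsymbol\beta=0$, and the hexagons are those of (i). The exponential bound follows from (4.8), which proves (iii).

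If $\gamma^{\rm f}$ is not constant, then $\gamma^{\rm b}$ crosses every interior point of its range in every sufficiently late period. It therefore has infinitely many turning points. The $L^2$ norms of the corresponding bands tend to infinity, so infinitely many of them are distinct. This completes the proof of (iv).

### 4.6. Opening of the snaking region

For $n\ge2$ and $|\vartheta|<\delta^4$, the term $\vartheta\zeta^n$ changes $N$ by $O(\delta^2)$ and preserves the symmetries and the variational structure. The preceding proofs therefore apply, and all objects, including $\rho$, depend analytically on $\vartheta$.

If $\eta^{\rm f}$ is not constant at $\vartheta=0$, then (v) follows by continuity. Suppose that it is constant, so that $\lambda^{\rm f}\equiv\lambda_M$. It suffices to find an $n$ for which $\partial_\vartheta\eta^{\rm f}$ at $\vartheta=0$ depends on $S$. Assume that there is none. Then $\partial_\vartheta(\boldsymbol\beta,\eta,\rho)$ is independent of $S$ for every $n$, because $\boldsymbol\beta$ is a function of $(\eta,\vartheta)$.

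We use a Melnikov argument. Write $u_S=u^{\rm f}_S$ and $v_S=\partial_Su_S$. Since $\lambda^{\rm f}$ is constant, $v_S$ decays exponentially in both directions and lies in the kernel of the linearization of $F$. This linearization is symmetric, being the second derivative of the energy.

Differentiate the equation in $\vartheta$ and pair it with $v_S$. This shows that, for every $n\ge2$, the function $S\mapsto\int u_S^n\,v_S\,\mathrm d\mathbf x$ lies in the span of the four functions
$$
S\mapsto\int v_S\,\partial_\pi F\,\mathrm d\mathbf x,\qquad \pi\in\{\beta_1,\beta_2,\eta,\rho\}.
$$
Let $\sigma_S$ be the image of the finite signed measure $v_S\,\mathrm d\mathbf x$ under the map $u_S$. By the Weierstrass approximation theorem, any five of the measures $\sigma_S$ are linearly dependent on the interval $\mathcal I=(2.6,2.9)$.

We show that this is impossible. Where $u_S\ge2.6$, equation (4.1) forces $a_j\cos(\mathbf k_j\cdot\mathbf x)>\frac12$ for each $j$, and $u_S$ is uniformly concave there. Every critical point at such a height is thus a non-degenerate maximum. It lies within $o(1)$ of a lattice point and has height $\sum a_j+o(1)$.

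For heights in $\overline{\mathcal I}$, the variable $X-S$ at such a maximum is confined to a compact set that does not depend on $\delta$. In particular there are only finitely many of these maxima. Interpolating between (4.1) and the uniform bound on $\partial_S^2u_S$ gives
$$
v_S=-\sum_j a_j'\cos(\mathbf k_j\cdot\mathbf x)+o(1),
$$
so $v_S>0$ at each of them.

By the coarea formula, $\sigma_S$ has the density $\int_{u_S=t}v_S/|\nabla u_S|$ on $\mathcal I$. The far-field hexagons have no critical value in $\overline{\mathcal I}$, and $v_S$ decays exponentially, so this density is continuous away from the heights of the maxima. By the Morse lemma, each maximum contributes a downward jump $2\pi v_S/\sqrt{\det\nabla^2u_S}>0$. These jumps cannot cancel.

As $S$ increases, the height of the spike at a given lattice point sweeps through all of $\mathcal I$. We can therefore choose $S_1,\dots,S_5$ in turn so that the density of each $\sigma_{S_i}$ jumps at a point where the earlier ones are continuous. These five measures are linearly independent. This contradiction proves (v). ∎

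## 5. Comparison between analytical and numerical results

As $D\to\infty$, the coefficients (3.1) tend to
$$
q=\tfrac34,\qquad g_0=\tfrac5{16},\qquad g_1=\tfrac{3\sqrt3}4-\tfrac{15}{16},
$$
with corrections that are exponentially small in $D$. Up to these corrections, the Maxwell curve and the amplitude coefficient are
$$
\epsilon_M=-\frac{\delta^2}{24\sqrt3-25}+O(\delta^3),\qquad \alpha=\frac{8}{24\sqrt3-25}.
$$
The curve reaches $\mu_r=1$, as LGRR expected. Friedrichs & Engel (2001) had located a Maxwell point within a truncated expansion of the energy.

At $\mu_r=2$ the leading term gives $\epsilon_M\approx-0.0067$, whereas LGRR compute $-0.013$. The value $\delta=\frac13$ is thus too large for the leading term to be accurate, and we do not claim that it lies below $\delta_0$.

LGRR found that the snaking regions of two different fronts both contain the Maxwell point. Part (iii) explains this: every lattice direction obeys an equal-area rule about the same field. LGRR also expected the regions to be exponentially narrow as $\mu_r\to1$, in line with Kozyreff & Chapman (2013), and part (iii) proves the upper bound. Finally, part (iv) shows that the branch of bands is asymptotically periodic in its width. In this model and regime, it has no slant of the kind suggested by the experiments.

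## 6. Conclusion and Outlook

For permeabilities close to one, we have proved that the ferrohydrostatic equations have stationary hexagon fronts in every lattice direction, and localized bands of arbitrarily large width. The fronts form a closed curve that passes through the Maxwell point and stays exponentially close to it. Infinitely many folds occur either in the model itself or after an arbitrarily small change of its hydrostatic term.

Several questions remain. We have not proved that the snaking interval has positive width when $\vartheta=0$, which would require a lower bound beyond all orders. The threshold $\delta_0$ is not explicit and depends on the direction. We have not studied stability, and our bands are localized in one direction only. The fronts constructed here are the natural sides from which to assemble the large patches seen in the experiment.

## Appendix: Supporting calculations

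### A.1. Proof of Lemma 1

Flatten the interface by $z=\tilde z+(1-|\tilde z|/D)\zeta$, and write $\psi=v+\frac12\zeta\operatorname{sgn}\tilde z$ with $v$ continuous. Let $\nabla_3$ be the full gradient, taken in each half of the slab. The weak form of (2.1) is
$$
\nabla_3\cdot(\nabla_3v+\mathbf g)=0,\qquad
\mathbf g=(\mathsf A-\mathrm{Id})\nabla_3v+\tfrac12\mathsf A\nabla_3(\zeta\operatorname{sgn}\tilde z).
$$
The field $\nabla_3v+\mathbf g$ has no normal component on the lids and no flux through the sections $x=\text{const}$. The matrix $\mathsf A$ is analytic in $(\zeta,\nabla\zeta,\delta,T)$, and $\mathsf A-\mathrm{Id}=O(r_0)$ in the piecewise $C^{0,1/2}$ norm.

For a given $\mathbf g$, the map $\mathbf g\mapsto\nabla_3v$ is bounded in the weighted piecewise Hölder norms. Indeed, the cross-sectional means satisfy $\bar v_x=-\bar g_x$. For $v-\bar v$, Poincaré's inequality on the cross-section makes the problem coercive, and it remains so after conjugation by $e^{\pm2\nu_0x}$ if $\nu_0$ is small. A source supported in a unit length thus gives a response that decays like $e^{-2\nu_0|x|}$ in the local $L^2$ norm. We sum over such sources and apply local Schauder estimates. Near $\tilde z=0$ these are the estimates for the Neumann and Dirichlet problems satisfied by the even and odd parts of $v$.

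A Neumann series now gives $\nabla_3v$ as an analytic function of $(\zeta,\delta,T)$. Its derivative in $\zeta$ obeys the weighted bound term by term. The quantities $f$ and $\mathcal M$ are analytic pointwise expressions in $\zeta$, $\nabla\zeta$ and the traces of $\nabla_3v$. ∎

### A.2. The coefficients

Let $K=\sqrt{-\Delta}$ and $G=G(K)$. The Dirichlet–Neumann operator of the lower layer has the expansion $\mathsf G(\zeta)=G+G_1+G_2+\dots$ (Craig & Sulem 1993), where
$$
G_1\xi=-\nabla\cdot(\zeta\nabla\xi)-G(\zeta G\xi),\qquad
\langle\xi,G_2\xi\rangle=\int\zeta^2(G\xi)\Delta\xi+\langle\zeta G\xi,G(\zeta G\xi)\rangle .
$$
For localized $\zeta$, the energy $M$ is the minimum of
$$
m_-\langle\xi^-,\mathsf G(\zeta)\xi^-\rangle+m_+\langle\xi^+,\mathsf G(-\zeta)\xi^+\rangle
$$
over traces $\xi^\pm=\xi\pm\zeta/m_\pm$. The minimizing $\xi$ is quadratic in $\zeta$. Up to degree four in $(\delta,\zeta)$, the expression to be minimized is
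$$
\langle\zeta,G\zeta\rangle-\delta\langle\zeta,G_1\zeta\rangle+\langle\zeta,G_2\zeta\rangle+4\langle\xi,G\xi\rangle-4\langle\xi,G_1\zeta\rangle .
$$
The last two terms have minimum $-\langle G_1\zeta,G^{-1}G_1\zeta\rangle$. Using $G_1\zeta=\frac12K^2\zeta^2-G(\zeta G\zeta)$, we find
$$
M=\langle\zeta,G\zeta\rangle+\delta\!\int\!\zeta\big((G\zeta)^2-|\nabla\zeta|^2\big)+\tfrac13\langle\zeta^3,K^2G\zeta\rangle-\tfrac14\langle\zeta^2,\Theta(K)\zeta^2\rangle+\dots
$$
All multipliers here are smooth. The resulting formula for $N_0$ extends to bounded functions by Lemma 1, so $n(A)$ is obtained by differentiating the mean energy of $[A]$.

For waves of length $k_c$, and with bars denoting means, the cubic and quartic parts of that energy are
$$
-\gamma_c\delta(\tau^2-\tfrac12k_c^2)\overline{\zeta^3},\qquad
-\tfrac18\overline{|\nabla\zeta|^4}-\tfrac13\gamma_ck_c^2\tau\,\overline{\zeta^4}+\tfrac14\gamma_c\,\overline{\zeta^2\Theta(K)\zeta^2}.
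$$
Three vectors of equal length with sum zero form an equilateral triad, and four form two antipodal pairs. A triad with amplitudes $A_1,A_2,A_3$ contributes $-q\delta\operatorname{Re}A_1A_2A_3$.

Now take two waves of amplitudes $A,A'$ at angle $\theta$. In the three quartic means, the coefficients of $|A|^4$ are, in order,
$$
\tfrac38k_c^4,\qquad\tfrac38,\qquad\tfrac18\Theta(2k_c),
$$
and those of $|A|^2|A'|^2$ are
$$
k_c^4(\tfrac12+\cos^2\theta),\qquad\tfrac32,\qquad\tfrac12\big[\Theta(2k_c\cos\tfrac\theta2)+\Theta(2k_c\sin\tfrac\theta2)\big].
$$
Each wave therefore contributes $\frac14g_0|A|^4$, and each pair contributes $\frac12g(\theta)|A|^2|A'|^2$. Scaling gives (3.4). A triad that contains one hexagonal vector is entirely hexagonal, which gives the stated form of $n'(A)$.

To prove (3.2), note that the conditions for onset are
$$
\gamma_c\tau=\tfrac12(1+k_c^2),\qquad \frac{k_c^2-1}{k_c^2+1}=\frac{2k_cD}{\sinh2k_cD}.
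$$
For $D\ge5$ they give $1<k_c^2<1.002$ and $1<\gamma_c\le\coth5<1.0001$. Clearly $q>0$. Using $\Theta(r)\ge r^3$ and $\cos^3\frac\theta2+\sin^3\frac\theta2\ge2^{-1/2}$, we get
$$
g_0>1-0.189-0.502>0.3,\qquad g(\theta)>\sqrt2-0.377-1.004>0 .
$$
Using $\Theta(r)<1.0001\,r^3$ for $r\ge1$, we get
$$
g_1<1.004\cdot\tfrac14(3\sqrt3+1)-\tfrac{19}{16}<0.37 .
$$
Hence $g_1<\frac32g_0$, which is equivalent to $c_1<\frac34$.

### A.3. Proof of Lemma 2

For each $k_y\in(2\pi/L)\mathbb Z$, the kernel of $\mathcal G$ is
$$
\frac{\delta^2}{2\pi}\int\frac{e^{\mathrm i\xi x}}{\mathcal P(\xi,k_y)}\,\mathrm d\xi .
$$
At $\delta=0$, and for small $\nu>0$, the only zeros of $\mathcal P$ in $|\operatorname{Im}\xi|\le\nu$ are the points of $\mathcal C$. They are fourfold at tangent modes and double at the others. On $\operatorname{Im}\xi=\pm\nu$ we have $|\mathcal P|\ge c(1+|\xi|^2+k_y^2)$, and this persists for small $\delta$.

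Taylor expansion at $\mathbf k\in\mathcal C$ gives, for bounded $\Xi$,
$$
\begin{aligned}
\delta^{-2}\mathcal P(\mathbf k+\delta\,\Xi\,\mathbf e_x)&=\eta+d_{\mathbf k}(\Xi+\boldsymbol\beta\cdot\mathbf k)^2+O(\delta)&&(k_x\ne0),\\
\delta^{-2}\mathcal P(\mathbf k+\delta^{1/2}\Xi\,\mathbf e_x)&=\eta+b\,\Xi^4+O(\delta^{1/2})&&(k_x=0).
\end{aligned}
$$
By Rouché's theorem, the simple non-real zeros of these polynomials account for all zeros in the strip.

We shift the contour to $\operatorname{Im}\xi=\nu\operatorname{sgn}x$. The remaining integral is $O\big(\delta^2e^{-\nu|x|}/(1+|k_y|)\big)$, which is square summable in $k_y$. Let $\Gamma_{\mathbf k}(x)$ be the convolution kernel of $(\mathcal D_{\mathbf k}+\eta)^{-1}$ in the variable $x$. The residues equal $e^{\mathrm ik_xx}\Gamma_{\mathbf k}(x)$, up to an error $O(\delta^{1/2})$ in $L^1(e^{3\kappa\delta|x|}\mathrm dx)$ for small $\kappa$. In that space $\Gamma_{\mathbf k}=O(1)$. Its derivative is $O(\delta^{1/2})$ for tangent modes and $O(\delta)$ for the others. Therefore
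$$
\sup\,\omega\,|\mathcal Gv-[V]|\le C\delta^{1/2}\sup\,\omega|v|,\qquad
V_{\mathbf k}=2\,\Gamma_{\mathbf k}*\langle ve^{-\mathrm i\mathbf k\cdot\mathbf x}\rangle, \tag{A1}
$$
and $V$ has the required bounds.

Schauder estimates for $1-\Delta$, the bound on $G$ from Lemma 1, and interpolation give
$$
\|z\|_{2,\omega}\le C\big(\|\mathcal Pz\|_{0,\omega}+\sup\omega|z|\big)
$$
for all weights of rate $\nu_0$. With $z=\mathcal Gv$, after mollifying $v$, this proves the bound on $\mathcal G$. Analyticity in $\lambda$ follows from that of $\mathcal P$.

For (a), apply the same inequality to $z=\mathcal Gv-[V(\delta x_0)]$ with the weight $\omega(x_0)e^{-\nu_0|x-x_0|}$. In this weight $\mathcal Pz=O(\delta^2)$, and $z=O(\delta^{1/2})$ pointwise by (A1).

For (b), note that $u-[A(\delta x_0)]=O(\delta^{1/2})$ in the weight $e^{-\nu_0|x-x_0|}$. By Lemma 1,
$$
N(u)=N_0([A(\delta x_0)])+O(\delta^{1/2})\quad\text{at }x=x_0 .
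$$
Up to this error, $N(u)$ is a finite sum of plane waves whose coefficients are polynomials in $A(X)$. In (A1), the wave with wavevector $\mathbf k$ contributes $\Gamma_{\mathbf k}*n_{\mathbf k}(A)$. Every other wave either has zero mean in $y$ or oscillates in $x$ at a fixed non-zero frequency. In the latter case, one integration by parts shows that it contributes $O(\delta^{1/2})$. The proof for $N'(u)v$ is the same, with both $A$ and $V$ frozen at $x_0$. ∎
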